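# A short proof of the linear bounds for ρ-invariants of triangulated manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Weinberger proved that the Wall and Cheeger–Gromov ρ-invariants of a triangulated manifold are bounded linearly in the number of simplices. We deduce both theorems from one explicit cobordism: a union of cubes in a product of graphs, with its corners cut off. The cobordism depends only on the triangulation. It also gives the corresponding bound for Atiyah–Patodi–Singer invariants, which Lim and Weinberger left open.

## 1. Introduction

Let $M$ be a closed oriented manifold of dimension $n=2k-1$. Let $K$ be a triangulation of $M$ with $\Delta$ simplices of dimension $n$. No bound on the local geometry of $K$ is assumed. A *$G$-cover* is a principal bundle with discrete group $G$. For connected $M$ this amounts to a homomorphism $\pi_1M\to G$, up to conjugacy.

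A *flag of length $j$* is a chain $\sigma_1\subsetneq\dots\subsetneq\sigma_j$ of nonempty simplices of $K$. Let $F_j$ be the number of such flags, and put $c(K)=2^kF_k$. Every flag lies in an $n$-simplex, and is determined there by recording, for each vertex, how many members of the flag contain it. Hence
$$c(K)\le 2^k(k+1)^{2k}\,\Delta .$$

**Theorem 1.** *Let $P$ be a $G$-cover of $M$.*

*(a) If $G$ is finite and $g\ne1$, then Wall's invariant satisfies $|\rho_g(M,P)|\le |G|\,c(K)$.*

*(b) If $k$ is even and $G$ is arbitrary, then the Cheeger–Gromov invariant satisfies $|\rho^{(2)}(M,P)|\le c(K)$.*

**Theorem 2.** *If $K$ is a PL triangulation and $E$ is a flat unitary bundle on $M$, then the Atiyah–Patodi–Singer invariant satisfies $|\rho(M,E)|\le \operatorname{rk}(E)\,c(K)$.*

### Previous results

Apart from the value of the dimensional constant, Theorem 1(a) is the main theorem of Lim and Weinberger [LW, Theorem 1.1]. Their proof, the only one I know, builds chains in $BG$ from towers of coverings of $G$-colored polyhedra. It then realizes these chains by cobordisms, one skeleton at a time, using the transversality methods of Cha and Lim [CL].

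Cheeger and Gromov [CG] bounded $\rho^{(2)}$ by the volume for Riemannian manifolds of bounded geometry. Bounds linear in $\Delta$ are due to Cha [Cha] in dimension 3, with improvements by Lim [L1]. Three proofs are known in all dimensions.

| Source | Homomorphisms | Method | Logarithm of the constant (from [L2]) |
|---|---|---|---|
| [LW, Theorem 1.2] | injective | relative hyperbolization | $n^2\log n+O(n^2)$ |
| [CL] | all | acyclic groups, controlled chain homotopies, transversality | $O(n^3\log n)$ |
| Lim [L2] | injective | relative asphericalization | $2n\log n+O(n)$ |

### What is new

The proof of Theorem 1, in Sections 3 and 4, is new and treats both parts with the same manifold. It needs no induction on dimension or skeleta, no transversality, no chain homotopies, and no asphericity or $\pi_1$-injectivity argument. About the invariants it uses only their defining properties. It covers all homomorphisms and all triangulations, PL or not.

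The logarithm of our constant is $n\log n+O(n)$. We do not optimize it in low dimensions, and do not recover the value 12 announced for $n=3$ in the introduction of [LW].

Theorem 2 is the statement that Lim and Weinberger say, in their introduction, they are unable to prove. To my knowledge it is new. It needs one additional, standard analytic estimate, and Theorem 1 does not depend on it.

### The idea

Consider a circle with holonomy $g\in G$. A pair of pants over $G\times G$ relates the holonomies $(g,1)$, $(1,g)$ and $(g,g)$. All three arise from injections $G\to G\times G$. So an invariant that is unchanged by injections has total value $\rho+\rho-\rho=\rho$ on the boundary.

In dimension $n$ we use $G^{n+1}$ and inclusion–exclusion over all partial diagonals. This is a bordism form of the Lusternik–Schnirelmann argument that a product of $n+1$ reduced classes vanishes on an $n$-complex.

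The use of injections comes from Chang and Weinberger [CW], and the strategy of counting cells in a cobordism from Cha [Cha]. The cube complex we use is of a known kind. It is a form of Davis's reflection construction [D] and, after subdivision, one of the complexes with coupled links of Kropholler and Vigolo [KV]. Compare also Gaifullin [Ga].

## 2. The invariants

Manifolds are compact and oriented, and may be disconnected. Both invariants below are defined for topological manifolds. They add under disjoint union and change sign with the orientation. Let $\tilde V\to V$ be a $G$-cover of a $2k$-manifold.

**Wall's invariant.** Let $G$ be finite. The cup product, multiplied by $\sqrt{-1}$ if $k$ is odd, gives a Hermitian form on $H^k(\tilde V,\partial\tilde V;\mathbb C)$. Split this space $G$-invariantly into the radical and positive and negative definite parts $H^\pm$. Put
$$\operatorname{Sign}(g,\tilde V)=\operatorname{tr}(g|H^+)-\operatorname{tr}(g|H^-).$$
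Since the eigenvalues of $g$ have modulus one,
$$|\operatorname{Sign}(g,\tilde V)|\le\dim H^k(\tilde V,\partial\tilde V;\mathbb C).\tag{1}$$

Some multiple of every $(M,P)$ bounds. For $g\neq 1$ the invariant $\rho_g$ is defined by additivity and the formula
$$\rho_g(\partial V,\partial\tilde V)=\operatorname{Sign}(g,\tilde V);\tag{2}$$
see [AS, §7] and [W, §§13B, 14B]. It vanishes on trivial covers, because for $\tilde V=G\times V$ the element $g$ freely permutes the copies of $V$, so that both traces are zero.

**The Cheeger–Gromov invariant.** Let $k$ be even and $G$ arbitrary. The invariant $\rho^{(2)}$ is characterized by additivity and two further properties ([CW]; see [Cha, §2] for general homomorphisms). First,
$$\rho^{(2)}(\partial V,\partial\tilde V)=\operatorname{sign}^{(2)}_G(\tilde V)-\operatorname{sign}(V).\tag{3}$$
Second, it is unchanged when the holonomy is composed with an injective homomorphism. In particular it vanishes on trivial covers.

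Here $\operatorname{sign}^{(2)}_G$ is the difference of the von Neumann dimensions of the positive and negative parts of the middle $L^2$-cohomology of $(\tilde V,\partial\tilde V)$. Its absolute value is therefore at most the number of $k$-cells in any relative cell structure on $(V,\partial V)$.

## 3. The cobordism

Write $I=\{0,\dots,n\}$.

**Lemma 3.** *There is a compact oriented $(n+1)$-manifold $W$, which is PL if $K$ is, with the following properties.*

*(i) $\partial W=\bigsqcup_{S\subseteq I}M_S$, where $M_S$ is a copy of $(-1)^{|S|-1}M$.*

*(ii) $W$ has an orientation-reversing homeomorphism. Hence $\operatorname{sign}W=0$.*

*(iii) $(W,\partial W)$ has a relative cell structure with $c(K)$ cells of dimension $k$.*

*(iv) For every $G$-cover $P$ of $M$ and every $i\in I$, there is a $G$-cover $P_i$ of $W$ whose restriction to $M_S$ is $P$ if $i\in S$, and is trivial if $i\notin S$.*

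*Proof.* Let $\Theta_i$ be the graph with two vertices $0$ and $1$, joined by one edge $e_\sigma\cong[0,1]$ for each $i$-simplex $\sigma$ of $K$. Let $t_i\colon\Theta_i\to[0,1]$ be the coordinate along the edges. Define
$$X=\bigcup_{\sigma_0\subsetneq\dots\subsetneq\sigma_n}e_{\sigma_0}\times\dots\times e_{\sigma_n}\ \subset\ \Theta_0\times\dots\times\Theta_n .$$
This cube complex has one vertex $v_S$ for each $S\subseteq I$, with $t_i=1$ for $i\in S$ and $t_i=0$ otherwise. Let $W$ be $X$ with the open $\ell^1$-balls of radius $1/3$ about the vertices removed.

(i) Realize $M$ as the barycentric subdivision of $K$, inside the vector space whose basis is the set of barycenters $\hat\sigma$. Let $O_S\subset X$ be the open set where $t_i>0$ for all $i\in S$ and $t_i<1$ for all $i\notin S$. These sets cover $X$. On the part of $O_S$ in the cube $e_{\sigma_0}\times\dots\times e_{\sigma_n}$, put
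$$u_S=\sum_{i\notin S}t_i\,\hat\sigma_i+\sum_{i\in S}(1-t_i)\,\hat\sigma_i .$$
This records, in each factor, which edge a point lies on and how far it is from $v_S$. So $u_S$ is a PL homeomorphism from $O_S$ onto the set of vectors with entries in $[0,1)$ whose support is a flag or is empty. That set is an open neighborhood of the apex in the cone $[0,\infty)\cdot M$.

Away from its apex the cone is $(0,\infty)\times M$, and the ball removed at $v_S$ corresponds to $[0,\frac13)\cdot M$. Therefore $W$ is a manifold, PL if $K$ is, and its boundary consists of the copies $M_S=u_S^{-1}(\frac13M)$ of $M$.

Orient each top cube by its product orientation times the sign of the simplex $[\hat\sigma_0,\dots,\hat\sigma_n]$ in $M$. On every cube, $u_S$ carries this to $(-1)^{|S|}$ times the orientation of $(0,\infty)\times M$. Thus the orientations of the cubes fit together. The outward normal of $W$ points toward the apex, so $M_S=(-1)^{|S|-1}M$.

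(ii) Flip all edges of $\Theta_0$ by $t_0\mapsto1-t_0$.

(iii) The relative cells are the cubes of $X$ of positive dimension, with their corners cut off. A $k$-cube is given by a flag of length $k$ and a choice of vertex in each of the other $n+1-k=k$ factors. There are $2^kF_k$ of these.

(iv) Put $d_j=\min(t_j,1-t_j)$, and define $p\colon W\to M$ on each cube by
$$p=\frac{\sum_j d_j\,\hat\sigma_j}{\sum_j d_j}.$$
These formulas agree where cubes meet, since $d_j=0$ at the vertices of $\Theta_j$. The map $p$ restricts to the identification $M_S=M$ for every $S$.

Cover $W$ by the open sets $\{t_i>0\}$ and $\{t_i<1\}$. On their intersection $d_i>0$, so $p$ maps the intersection into the union of the open stars of the barycenters of the $i$-simplices. These stars are contractible and pairwise disjoint. Hence $p^*P$ is trivial on the intersection.

Let $P_i$ be obtained by gluing $p^*P$ on $\{t_i>0\}$ to the trivial cover on $\{t_i<1\}$. The first set contains $M_S$ when $i\in S$, and the second contains $M_S$ when $i\notin S$. ∎

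## 4. Proof of Theorem 1

Let $\tilde W=P_0\times_W\dots\times_WP_n$. This is a $G^{n+1}$-cover of $W$.

**(a)** Let $V=P_1\times_W\dots\times_WP_n$, a cover of $W$ of degree $|G|^n$. Then $\tilde W\to V$ is a $G$-cover, namely the pullback of $P_0$. Consider it on the part of $\partial V$ lying over $M_S$.

- If $0\notin S$, it is trivial, because $P_0$ is trivial on $M_S$.
- If $S$ contains $0$ and some $i\ne0$, it is again trivial. Indeed, the projection to $M_S$ factors through $P_i|_{M_S}=P$, and the pullback of $P$ to its own total space is trivial.
- If $S=\{0\}$, then $P_1,\dots,P_n$ are trivial on $M_S$, and we get $|G|^n$ copies of $(M,P)$.

By (2),
$$|G|^n\rho_g(M,P)=\operatorname{Sign}(g,\tilde W).$$
By (iii), the pair $(\tilde W,\partial\tilde W)$ has $|G|^{n+1}c(K)$ cells of dimension $k$. So (1) gives $|\rho_g(M,P)|\le|G|\,c(K)$.

**(b)** Let $\delta_S\colon G\to G^{n+1}$ send $h$ to the element with entry $h$ at the places in $S$ and $1$ elsewhere. The holonomy of $\tilde W$ on $M_S$ is that of $P$ composed with $\delta_S$. The map $\delta_S$ is injective for $S\neq\emptyset$ and trivial for $S=\emptyset$. By (3), (i) and (ii),
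$$\operatorname{sign}^{(2)}_{G^{n+1}}(\tilde W)=\sum_{S\ne\emptyset}(-1)^{|S|-1}\rho^{(2)}(M,P)=\rho^{(2)}(M,P).$$
By (iii), the left side has absolute value at most $c(K)$. ∎

**Remark.** The earlier proofs of (b) construct a bordism of linear size from $(M,P)$ to a trivial cover, over some group containing $G$. We did not need one, but $W$ provides it. Form the HNN extension $\Gamma\supset G^{n+1}$ in which $\delta_S$ is conjugate to $\delta_{S\cup\{0\}}$ for each nonempty $S\subseteq\{1,\dots,n\}$. The boundary pieces $M_S$ and $M_{S\cup\{0\}}$ then have opposite orientations and isomorphic $\Gamma$-covers, so we can join them by a cylinder. Only $M_{\{0\}}$ and $M_\emptyset$ remain. Barycentric subdivision triangulates the result with at most $C(n)\Delta$ simplices.

## 5. Flat unitary bundles

### The invariant

Let $E$ be a flat unitary bundle of rank $m$. For smooth $M$, put $\rho(M,E)=m\,\eta(D)-\eta(D_E)$, where $D$ is the odd signature operator of a Riemannian metric. By [APS, Theorem 2.4], this is independent of the metric, and for a flat unitary bundle $E$ on a smooth $2k$-manifold $V$,
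$$\rho(\partial V,E)=\operatorname{def}(V,E):=\operatorname{sign}(V;E)-m\operatorname{sign}(V).\tag{4}$$

We recall the usual extension to PL manifolds by bordism. For every space $Z$, the map from smooth to PL oriented bordism of $Z$ is a rational isomorphism, because $PL/O$ has finite homotopy groups. Taking $Z=M$, we obtain $r\ge1$, a smooth manifold $M'$, a PL manifold $Y$ with $\partial Y=rM\sqcup-M'$, and a map $f\colon Y\to M$ that is the identity on each copy of $M$. Set
$$r\,\rho(M,E)=\rho(M',f^*E)+\operatorname{def}(Y,f^*E).\tag{5}$$

This is well defined and satisfies (4) for all PL manifolds $V$. To see this, it suffices by Novikov additivity to check (4) when $V$ is PL and $\partial V$ is smooth. Take for $Z$ the classifying space of the discrete group $U(m)$. By rational injectivity, some multiple $s\,\partial V$ bounds a smooth $V'$ over $Z$. By rational surjectivity, a multiple of $sV\cup-V'$ is bordant over $Z$ to a closed smooth manifold, so its defect is zero. Thus $s\operatorname{def}(V,E)=\operatorname{def}(V',E)=s\,\rho(\partial V,E)$.

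We need a bound for a fixed manifold, with no control on the constant. The argument follows the heat kernel method of Cheeger and Gromov [CG].

**Lemma 4.** *For each closed PL manifold $M$ of odd dimension there is $\beta<\infty$ such that $|\rho(M,E)|\le\beta\operatorname{rk}E$ for all flat unitary $E$.*

*Proof.* In (5), the same $Y$ serves for all $E$, and $|\operatorname{def}(Y,f^*E)|$ is at most $2m$ times the number of $k$-simplices of $Y$. So we may assume that $M$ is smooth and connected.

Fix a metric and a relatively compact fundamental domain $\mathcal F$ in the universal cover. For $j=0,1$, let $\kappa_{j,t}$ be the kernel of $D^je^{-tD^2}$ on that cover. For $\gamma\in\pi_1M$, put $a_j(\gamma,t)=\int_{\mathcal F}\operatorname{tr}\kappa_{j,t}(z,\gamma z)\,dz$, with fibers identified by $\gamma$. If $\chi$ is the character of the holonomy of $E$, then $|\chi|\le m=\chi(1)$ and
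$$\operatorname{Tr}\big(D_E^je^{-tD_E^2}\big)=\sum_\gamma\chi(\gamma)\,a_j(\gamma,t).$$

The standard off-diagonal estimate, a consequence of finite propagation speed (see [CGT]), gives a constant $C$ with
$$|\kappa_{j,t}(z,z')|\le Ct^{-C}e^{-d(z,z')^2/(Ct)}$$
whenever $0<t\le1$ and $d(z,z')$ is at least the injectivity radius of $M$. Orbits of $\pi_1M$ grow at most exponentially. So there is a constant $A$, independent of $E$, with
$$\sum_\gamma|a_0(\gamma,1)|\le A,\qquad\sum_{\gamma\ne1}|a_1(\gamma,t)|\le A\quad(0<t\le1).$$

Let $\theta(t)=m\operatorname{Tr}(De^{-tD^2})-\operatorname{Tr}(D_Ee^{-tD_E^2})$. The terms with $\gamma=1$ cancel, so $|\theta(t)|\le2mA$ for $t\le1$. The Mellin transform formula for the eta function therefore gives
$$\rho(M,E)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\theta(t)\,dt.$$
The range $t\le1$ contributes at most $4mA$ in absolute value. For every real $\lambda$,
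$$\frac1{\sqrt\pi}\int_1^\infty t^{-1/2}|\lambda|e^{-t\lambda^2}dt\le e^{-\lambda^2}.$$
So the range $t\ge1$ contributes at most $m\operatorname{Tr}e^{-D^2}+\operatorname{Tr}e^{-D_E^2}\le2mA$. ∎

### Proof of Theorem 2

We may assume that $M$ is connected. Let $R$ be the Grothendieck ring of flat unitary bundles on $M$, tensored with $\mathbb Q$. Then $\rho=\rho(M,\cdot)$ is a linear map $R\to\mathbb R$ with $\rho(1)=0$. Call an element of $R$ *normalized* if it has the form $[E]/\operatorname{rk}E$. Products and rational convex combinations of normalized elements are normalized. We must show that $|\rho(x)|\le c(K)$ for every normalized $x$.

Let $x_i=[E_i]/\operatorname{rk}E_i$, for $i\in I$, be normalized elements. Apply Lemma 3(iv) with the discrete group $U(\operatorname{rk}E_i)$. It gives a flat unitary bundle $\mathcal E_i$ on $W$ whose restriction to $M_S$ is $E_i$ if $i\in S$ and is trivial otherwise. Put $\mathcal E=\mathcal E_0\otimes\dots\otimes\mathcal E_n$. By (4), (i) and (ii),
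$$\frac{\operatorname{sign}(W;\mathcal E)}{\operatorname{rk}\mathcal E}=\sum_{S\subseteq I}(-1)^{|S|-1}\rho\Big(\prod_{i\in S}x_i\Big)=-\rho\Big(\prod_{i\in I}(1-x_i)\Big).$$
By (iii), $\dim H^k(W,\partial W;\mathcal E)\le c(K)\operatorname{rk}\mathcal E$. Hence
$$\Big|\rho\Big(\prod_{i\in I}(1-x_i)\Big)\Big|\le c(K).\tag{6}$$

Now take $x_0=x$ and $x_1=\dots=x_n=y$, where $y=(1+x+\dots+x^{N-1})/N$. Since $(1-x)y=(1-x^N)/N$,
$$(1-x)(1-y)^n=(1-x)+\frac1N\sum_{j=1}^n(-1)^j\binom nj\big(y^{j-1}-x^Ny^{j-1}\big).$$
The elements $y^{j-1}$ and $x^Ny^{j-1}$ are normalized. So (6) and Lemma 4 give
$$|\rho(x)|\le c(K)+\frac{2^{n+1}\beta}{N}.$$
Letting $N\to\infty$ completes the proof. ∎
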